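\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Hur}{\mathbf{H}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Un}{\mathbf{Un}}
\newcommand{\Bx}{\mathbf{Box}}
\newcommand{\sS}{\widehat{\Delta}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\real}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

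\title{Continuity and the classical homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marmolejo and Menni proved that a pieces-preserving geometric morphism $g:\calF\to\calE$ induces an adjunction between Hurewicz categories and that, if $\calF$ satisfies Lawvere's Continuity axiom, the `singular complexes' $g_*X$ are weakly Kan. For simplicial sets this last condition concerns only the $1$-skeleton. We obtain a conclusion in all dimensions, and a converse. If $g:\calF\to\sS$ preserves pieces, then the Grothendieck topos $\calF$ satisfies Continuity if and only if $g_*$, as a functor from the Hurewicz category of $\calF$ to the \emph{classical} homotopy category, has a left adjoint. This adjoint preserves finite products and agrees with $g^*$ on semisimplicial sets. The equivalence extends to every codomain that has a connector with connections. We also show that three natural strengthenings are false. The connections cannot be omitted, singular complexes need not be homotopy equivalent to Kan complexes, and the left adjoint need not be fully faithful. In fact, every Postnikov truncation occurs as the induced monad, and in Menni's piecewise linear topos the circle is contractible.
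\end{abstract}

\tableofcontents

\section{Introduction}

Milnor showed in \cite{Milnor57} that geometric realization and the singular complex identify combinatorial homotopy types with those of CW-complexes. In the language of Gabriel and Zisman \cite{GZ}, let $\Ho$ be the category obtained from the topos $\sS$ of simplicial sets by inverting weak equivalences; it is equivalent to the category of Kan complexes modulo homotopy. Then the singular functor, from spaces modulo homotopy to $\Ho$, has a fully faithful left adjoint.

Lawvere's Axiomatic Cohesion \cite{Lawvere07} gives a meaning to `spaces modulo homotopy' in any pre-cohesive topos $f:\calF\to\Set$. The \emph{Hurewicz category} $\Hur\calF$ has as maps from $X$ to $Y$ the pieces of $Y^X$. The topos is \emph{cohesive} if it also satisfies \emph{Continuity}, which requires that the pieces functor preserve set-indexed powers. One would like to know how much of Milnor's theorem follows from this axiom.

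The closest earlier work is that of Marmolejo and Menni \cite{MM}. They prove that a pieces-preserving $g:\calF\to\calE$ induces an adjunction between $\Hur\calF$ and $\Hur\calE$ and that, for cohesive $\calF$, its right adjoint takes values among the \emph{weakly Kan} objects (Propositions~8.6 and~9.4 loc.\ cit.). A simplicial set is weakly Kan exactly when the finite distances between its vertices are bounded, so every finite simplicial set is weakly Kan. As the authors point out, the part of the classical theory involving weak equivalences is not recovered.

The present paper supplies that part. Let $g:\calF\to\sS$ preserve pieces. For $X$ in $\calF$ and $M$ in $\sS$ there is a canonical function
\begin{equation}\label{EqIntro}
\Hur\calF(g^*M,X)\cong\pi_0\big((g_*X)^M\big)\longrightarrow\Ho(M,g_*X).
\end{equation}
The result of \cite{MM} says that, if $\calF$ is cohesive, this is bijective for discrete $M$. We prove the following.
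\begin{enumerate}
\item If $\calF$ is cohesive then \eqref{EqIntro} is bijective for every $M$, of any size or dimension, whose non-degenerate simplices are closed under faces. Every homotopy type has such a representative.
\item The topos $\calF$ is cohesive if and only if $g_*:\Hur\calF\to\Ho$ has a left adjoint.
\item There is a cohesive $\calF$ for which \eqref{EqIntro} is not always bijective if $M$ is unrestricted.
\item The left adjoint may be fully faithful, but it may also forget exactly the homotopy groups above any prescribed degree. In the running example of \cite{MM} it remembers only $\pi_0$.
\end{enumerate}

Results resembling the first item are known for particular toposes. Madsen and Weiss \cite[Section~2.4]{MW} proved that concordance classes of sections of a sheaf on manifolds are represented by its singular complex; see \cite{BBP,Clough} for $\infty$-sheaves. Barton and Commelin \cite{BC} obtain a Quillen equivalence between $\sS$ and a topos of sheaves on o-minimal polytopes. These arguments use the geometry of the site, such as smooth partitions of unity or retractions of simplices onto horns. We have no given site and, by the third item, those retractions need not exist. Other axiomatic treatments of homotopy in toposes are \cite{RS24}, on elementary properties of the Hurewicz category, and \cite{Wor}, on fibrations.

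In Section~\ref{SecCont} we show that Continuity forces paths to be composable and reversible. We also show that, for simplicial sets, the adjoint to the inclusion of weakly Kan objects suggested in \cite[Section~9.1]{MM} does not exist. In Section~\ref{SecConn} we associate a singular functor to any connector with connections. Section~\ref{SecExt} contains the basic extension result. In Section~\ref{SecHo} we deduce the characterization of Continuity for a general codomain, and in Section~\ref{SecAK} we prove the first two items above. The other two are proved in Section~\ref{SecEx}, together with the fact that the connections cannot be omitted.

Whereas \cite{MM} allows an arbitrary base, all our toposes are Grothendieck toposes over $\Set$. References to that paper follow the numbering of its arXiv version.

\section{Continuity in the presence of a connector}\label{SecCont}

Recall that $f:\calF\to\Set$ is \emph{pre-cohesive} if there are adjoints $f_!\dashv f^*\dashv f_*\dashv f^!$ such that $f^*$ is fully faithful, $f_!$ preserves finite products and the canonical $f_*X\to f_!X$, from points to pieces, is surjective. An object $X$ is \emph{weakly Kan} if the canonical $\kappa:f_!(X^{f^*A})\to(f_!X)^A$ is bijective for every set $A$. So $f$ is cohesive if and only if all objects are weakly Kan. We write $[X,Y]=f_!(Y^X)$ for the hom-sets of $\Hur\calF$, and $a\simeq b$ if the maps $a$ and $b$ become equal there.

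Given $0,1:1\to I$, a \emph{path} in $X$ is a map $I\to X$. The bipointed object $I$ is a \emph{connector} \cite{Menni14} if, in every object, two points lie in the same piece exactly when they are joined by a finite zigzag of paths. In that case $\simeq$ is generated by homotopies $X\times I\to Y$. An object is \emph{navigable} \cite[Section~5]{MM} if for any points $x,y$ in the same piece there is a path from $x$ to $y$.

\begin{lemma}\label{LemNav}
Let $I$ be a connector for $f$. Then $f$ is cohesive if and only if every object of $\calF$ is navigable.
\end{lemma}
\begin{proof}
Navigable objects are weakly Kan by \cite[Proposition~5.4]{MM}. Conversely, assume Continuity and let $x\neq y$ be points in the same piece of $X$. Form $W$ from copies $X_0,X_1,\dots$ of $X$ by gluing $X_m$ to $X_{m+1}$ at $y$ if $m$ is even and at $x$ if $m$ is odd. Call the resulting point $v_m$. As $f_*$ preserves colimits, each point $w$ of $W$ lies in some $X_m$. Let $m(w)$ be the least such $m$, so that $m(v_k)=k$.

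All the $v_k$ lie in one piece. By Continuity, the points $(v_0)_{k\in\mathbb N}$ and $(v_k)_{k\in\mathbb N}$ of $W^{f^*\mathbb N}$ are joined by a zigzag of, say, $N$ paths. Projecting to a factor with $k>2N$ we find a path in $W$ whose ends satisfy $|m(w)-m(w')|\geq3$. Strictly between $m(w)$ and $m(w')$ there are integers $m$ of both parities. For each, consider the map $W\to X$ that is the identity on $X_m$ and collapses the earlier copies to $v_{m-1}$ and the later ones to $v_m$. For one of the two parities it carries our path to a path from $x$ to $y$.
\end{proof}

Let $p:\calE\to\Set$ also be pre-cohesive. By \cite[Proposition~6.12]{MM}, a geometric morphism $g:\calF\to\calE$ \emph{preserves pieces} if and only if the canonical $p^*\to g_*f^*$ is invertible and the identity $p_*g_*=f_*$ descends to an iso $p_!g_*\cong f_!$. In this case, if $I$ is a connector for $p$ then $g^*I$ is a connector for $f$, because paths $g^*I\to X$ correspond to paths $I\to g_*X$.

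The next observation explains why we shall not look for a homotopy category among the weakly Kan objects. Let $\mathtt k\sS$ be the full subcategory of weakly Kan simplicial sets.

\begin{proposition}
The inclusion $\Hur(\mathtt k\sS)\to\Hur\sS$ has neither a right nor a left adjoint.
\end{proposition}
\begin{proof}
Let $W$ be the one-dimensional simplicial set $0\to1\to2\to\cdots$. Its distances are unbounded, so it is not weakly Kan \cite[Section~5]{MM}. A coreflection $W'\to W$ would induce bijections $[A,W']\to[A,W]$ for all discrete $A$, and then $W$ would be weakly Kan.

Suppose that $\eta:W\to W'$ is a reflection, and let $d$ bound the finite distances in $W'$. The oriented cycle with $2d+3$ vertices is weakly Kan, so the map that winds $W$ around it is homotopic to a composite $h\eta$. This composite misses a vertex, so its lifts to the universal cover are bounded. Boundedness is invariant under homotopy, since a homotopy defined on $W\times\Delta^1$ lifts and moves each vertex by at most one step. But the lifts of the winding map are unbounded.
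\end{proof}

\section{Connectors with connections}\label{SecConn}

The following terminology comes from the theory of cubical sets \cite{BH}.

\begin{definition}
A \emph{connector with connections} is a connector $0,1:1\to I$ whose endpoints are disjoint, together with commutative monoid structures $(\wedge,1)$ and $(\vee,0)$ on $I$ such that $x\wedge0=0$ and $x\vee1=1$.
\end{definition}

For example, any connector that is a lattice with disjoint bottom $0$ and top $1$ has connections. This applies to $\Delta^1$ in $\sS$. Fix a pre-cohesive $f:\calF\to\Set$ and a connector with connections $I$.

We argue in the internal language of $\calF$. The symbols $\wedge$ and $\vee$ always denote the operations of $I$, and logical connectives are written in words. Each case distinction comes from finitely many valid disjunctions, and so amounts to a finite cover by subobjects. Excluded middle is not used internally.

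Let $[n]=\{0,\dots,n\}$ and define
\[ D^n=\{u\in I^{[n]}\mid u_0=1\text{ or }\dots\text{ or }u_n=1\}. \]
A monotone $\alpha:[n]\to[m]$ acts by $(\alpha u)_j=\bigvee_{\alpha i=j}u_i$. In particular, cofaces insert a zero. This cosimplicial object determines an adjunction
\[ \real{-}\dashv S:\calF\to\sS,\qquad \real{\Delta^n}=D^n,\qquad (SX)_n=\calF(D^n,X). \]

\begin{lemma}\label{LemS}
There is a natural iso $\pi_0SX\cong f_!X$, and $S$ induces a functor $S:\Hur\calF\to\Ho$.
\end{lemma}
\begin{proof}
We have $D^0=1$. The vertices $(1,0)$ and $(0,1)$ of $D^1$ lie in the piece of $(1,1)$, and the projection $u_1:D^1\to I$ sends them to $0$ and $1$. This gives the first claim. It also gives an edge $\Delta^1\to SI$ from $0$ to $1$. As $S$ preserves products, it takes homotopies to simplicial homotopies.
\end{proof}

For $\sigma\subseteq[n]$ let $D^\sigma=\{u\in D^n\mid u_i=0\text{ for all }i\notin\sigma\}$.

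\begin{lemma}\label{LemMono}
The functor $\real{-}$ preserves monos. It sends a subcomplex $A\subseteq\Delta^n$ to the union of the $D^\sigma$ with $\sigma$ a face in $A$.
\end{lemma}
\begin{proof}
Since $0$ and $1$ are disjoint, $D^\emptyset$ is initial and, for non-empty $\sigma$, the inclusion $D^\sigma\to D^n$ is the realization of the face $\sigma$. Moreover $D^\sigma\cap D^\tau=D^{\sigma\cap\tau}$. In a topos, a union of subobjects is obtained by gluing them along their pairwise intersections, so the second claim follows. In particular, $\real{\partial\Delta^n}\to D^n$ is mono. The first claim follows because monos in $\calF$ are stable under coproducts, pushouts and countable composition.
\end{proof}

Most of our constructions respect faces but not degeneracies. So recall that a \emph{semisimplicial set} is a presheaf on the subcategory of injections in $\Delta$. The forgetful functor $U$ from simplicial to semisimplicial sets has a left adjoint $K\mapsto K^+$. The $n$-simplices of $K^+$ are the pairs $(x,\alpha)$ with $\alpha:[n]\to[m]$ a monotone surjection and $x\in K_m$. A simplicial set is of the form $K^+$ if and only if its non-degenerate simplices are closed under faces.

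We abbreviate $\real{K^+}$ to $\real K$. It is the colimit, along face maps, of one cell $D^n$ for each $x\in K_n$. As $(-)\times I$ preserves colimits, both maps and homotopies out of $\real K$ may be defined cell by cell, subject only to compatibility with faces.

We also need a cylinder. Order $[n]\times[1]$ lexicographically, so that it is isomorphic to $[2n+1]$, and extend $[n]\mapsto[n]\times[1]$ to a colimit-preserving endofunctor $\Cyl$ of semisimplicial sets. Explicitly, a simplex of $\Cyl K$ is a pair $(x,\sigma)$ where $x\in K_n$ and $\sigma\subseteq[n]\times[1]$ projects onto $[n]$. Hence $\Cyl$ preserves monos, and the subsets $[n]\times\{0\}$ and $[n]\times\{1\}$ define monos $i_0,i_1:K\to\Cyl K$ with disjoint images. The projections $[n]\times[1]\to[n]$ induce a common retraction $(\Cyl K)^+\to K^+$ of $i_0^+$ and $i_1^+$. It is a weak equivalence for representable $K$ and so, by the gluing lemma and induction on skeleta, for all $K$. Thus $(\Cyl K)^+$ is a cylinder object for $K^+$ in the usual model structure on $\sS$.

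\begin{lemma}\label{LemBlend}
Let $K$ be a semisimplicial set.
\begin{enumerate}
\item Any $\phi:I\to I$ fixing $0$ and $1$ induces, coordinatewise, a map $\phi:\real K\to\real K$. It is natural for semisimplicial maps and homotopic to the identity.
\item The maps $\real{i_0},\real{i_1}:\real K\to\real{\Cyl K}$ are homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u,v\in D^m$, the coordinatewise formulas
\begin{equation}\label{EqBlend}
t\mapsto u\vee(t\wedge v),\qquad t\mapsto(t\wedge u)\vee v
\end{equation}
define paths in $D^m$, from $u$ and from $v$ respectively, to $u\vee v$. They commute with the insertion of zeros, as does $\phi$. Apply them on each cell to the pair $u,\phi u\in D^n$ for the first item, and to the pair $i_0u,i_1u\in D^{2n+1}$ for the second.
\end{proof}

\section{The extension of maps up to homotopy}\label{SecExt}

In this section we assume that $f$ is cohesive. The classical argument extends maps along anodyne extensions by retracting simplices onto horns. We shall only have retractions up to a reparametrization of $I$. Each stage of an anodyne extension then introduces an error, and infinitely many errors must be absorbed in a single homotopy. Both steps rely on the following three maps.

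\begin{lemma}\label{LemThree}
There are $\beta,\chi,\phi:I\to I$ such that $\beta$ and $\phi$ fix $0$ and $1$, the map $\chi$ interchanges them, and the following hold for $t\in I$:
\begin{enumerate}
\item[\textup{(a)}] $\beta t=1$ or $(\chi t=1$ and $\phi t=0)$;
\item[\textup{(b)}] $\chi t=0$ or $\phi t=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the union of the edges $\{(t,1,0)\}$, $\{(1,t,0)\}$ and $\{(1,0,t)\}$ of $I^3$. Its points $(0,1,0)$ and $(1,0,1)$ lie in the same piece. By Lemma~\ref{LemNav} it contains a path $(\beta,\chi,\phi)$ from the first to the second.
\end{proof}

We fix such maps from now on.

\begin{lemma}\label{LemHorn}
For $n\geq1$ and $k\in[n]$ there is a map $r:D^n\to\real{\Lambda^n_k}$ whose restriction to $\real{\Lambda^n_k}$ is $\phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemMono}, $\real{\Lambda^n_k}$ consists of those $u\in D^n$ such that $u_i=0$ for some $i\neq k$. For $u\in D^n$ put
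\[ b=\bigwedge_{i\neq k}\beta u_i,\qquad c=\bigvee_{i\neq k}\chi u_i,\qquad
(ru)_k=\phi u_k\vee b,\qquad (ru)_i=\phi u_i\wedge c\quad(i\neq k). \]
By (a), $b=1$ or $c=1$. In the first case $(ru)_k=1$. In the second, $(ru)_i=1$ whenever $u_i=1$. So $ru\in D^n$. By (b), $c=0$ or $\phi u_i=0$ for some $i\neq k$, so $ru$ lies in the horn. Finally, if $u_i=0$ for some $i\neq k$ then $b=0$ and $c=1$, so $ru=\phi u$.
\end{proof}

The next proof is an algebraic version of the telescope argument \cite{Milnor62}. The maps $w_k$ play the role of Dold's halo functions \cite{Dold}.

\begin{lemma}\label{LemTel}
Let $B_0\subseteq B_1\subseteq\cdots$ be semisimplicial sets with union $B$. Let $h_k:\real{B_k}\to X$ be maps such that the restriction of each $h_{k+1}$ to $\real{B_k}$ is homotopic to $h_k$. Then $h_0\phi$ extends to a map $\real B\to X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemMono}, $\real B$ is the union of its subobjects $\real{B_k}$. Define $w_k:\real B\to I$ on the cell of $x\in B_n$ by
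\[ w_k(u)=\bigwedge_\sigma\ \bigvee_{i\in\sigma}\chi u_i, \]
where $\sigma$ ranges over the non-empty subsets of $[n]$ such that the face $x|_\sigma$ is not in $B_k$. If $u_i=0$, the factors with $i\in\sigma$ equal $1$. So the definition is compatible with faces. Clearly $w_k=1$ on $\real{B_k}$. We claim that, for $z\in\real B$,
\begin{equation}\label{EqHalo}
w_kz=0\quad\text{or}\quad\phi z\in\real{B_k}.
\end{equation}
Indeed, by (b), the cell of $x$ is covered by the subobjects, indexed by $\tau\subseteq[n]$, on which $\chi u_i=0$ for $i\in\tau$ and $\phi u_i=0$ for $i\notin\tau$. On such a subobject $\phi u\in D^\tau$, so we may assume that $\tau$ is non-empty. If $x|_\tau$ is in $B_k$ then the second alternative holds. Otherwise the factor indexed by $\tau$ vanishes.

Now let $\beta^k$ be the $k$-th iterate of $\beta$, and put
\[ t_k=\bigvee_{j\leq k}\phi\beta^kw_j:\real B\to I,\qquad
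W_k=\{z\in\real B\mid t_{k+1}z=1\text{ and }\phi z\in\real{B_k}\}. \]
Each $t_k$ equals $1$ on $\real{B_k}$, so $\real{B_k}\subseteq W_k$. By (a), for every $j\leq k$, we have $\phi\beta^kw_jz=0$ or $\beta^{k+1}w_jz=1$. Hence $t_kz=0$ or $t_{k+1}z=1$. Together with \eqref{EqHalo} for all $j\leq k$, this gives
\begin{equation}\label{EqTel}
t_kz=0\quad\text{or}\quad z\in W_k.
\end{equation}
Let $V_0=W_0$ and $V_k=\{z\in W_k\mid t_{k-1}z=0\}$ for $k\geq1$. By \eqref{EqTel}, $W_k\subseteq V_k\cup W_{k-1}$, so the $V_k$ cover $\real B$. Also by \eqref{EqTel}, $t_kz=1$ implies $t_{k+1}z=1$, so $V_k$ and $V_l$ are disjoint for $l\geq k+2$.

By Lemma~\ref{LemNav} there are homotopies $H_k:\real{B_k}\times I\to X$ with $H_k(z,0)=h_{k+1}z$ and $H_k(z,1)=h_kz$. Define $V_k\to X$ by $z\mapsto H_k(\phi z,t_kz)$. On $V_k\cap V_{k+1}$ we have $t_k=0$ and $t_{k+1}=1$, so both definitions give $h_{k+1}\phi z$. These maps therefore glue to one on $\real B$. On $\real{B_0}\subseteq V_0$ we have $t_0=1$, so there it equals $h_0\phi$.
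\end{proof}

\begin{proposition}\label{PropExt}
Let $B$ be the union of semisimplicial sets $B_0\subseteq B_1\subseteq\cdots$, where each inclusion is a pushout of a coproduct of semisimplicial horn inclusions. Then every map $h_0:\real{B_0}\to X$ is homotopic to the restriction of a map $\real B\to X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LemHorn} and the naturality of $\phi$ with respect to the attaching maps, $\phi:\real{B_k}\to\real{B_k}$ extends to a map $r_k:\real{B_{k+1}}\to\real{B_k}$. Put $h_{k+1}=h_kr_k$. Its restriction to $\real{B_k}$ is $h_k\phi\simeq h_k$. By Lemma~\ref{LemTel}, the map $h_0\phi\simeq h_0$ extends to $\real B$.
\end{proof}

\section{The passage to the classical homotopy category}\label{SecHo}

We use two results of Rourke and Sanderson \cite{RS71}; see also \cite{McClure} for the second.
\begin{enumerate}
\item For every simplicial set $Y$, the counit $\varepsilon_Y:(UY)^+\to Y$ is a weak equivalence.
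\item A semisimplicial set in which every horn has a filler is of the form $UR$ for a Kan complex $R$.
\end{enumerate}

For $a:\real K\to X$, let $c(a)$ be the class in $\Ho$ of its transpose $K^+\to SX$. By Lemma~\ref{LemS} it depends only on the homotopy class of $a$.

\begin{theorem}\label{ThmGeneral}
Let $f:\calF\to\Set$ be pre-cohesive and equipped with a connector with connections. The following are equivalent:
\begin{enumerate}
\item The morphism $f$ is cohesive.
\item The function $c:[\real K,X]\to\Ho(K^+,SX)$ is bijective for every semisimplicial set $K$ and every $X$ in $\calF$.
\item The functor $S:\Hur\calF\to\Ho$ has a left adjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the first item. Let $B_0=USX$ and let $h:\real{B_0}\to X$ be the transpose of $\varepsilon_{SX}$. Obtain $B_{k+1}$ from $B_k$ by attaching a filler to every horn, and let $j:B_0\to B$ be the inclusion into the union. Then $j^+$ is anodyne and $B=UR$ for a Kan complex $R$. Proposition~\ref{PropExt} gives $e:\real B\to X$ such that $e\real j\simeq h$. So $c(e)j^+=\varepsilon_{SX}$, and hence $c(e):B^+\to SX$ is invertible in $\Ho$.

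Since $R$ is Kan, every morphism $K^+\to R$ in $\Ho$ is represented by a simplicial map, which has the form $\varepsilon_Rb^+$ for some $b:K\to B$. As $\varepsilon_R$ and $c(e)$ are invertible in $\Ho$, every morphism $K^+\to SX$ there has the form $c(e)b^+=c(e\real b)$. So $c$ is surjective.

Now let $a_0,a_1:\real K\to X$ satisfy $c(a_0)=c(a_1)$. By adjointness, $a_m=h\real{a_m'}$ for some $a'_m:K\to B_0$. Put $b_m=ja'_m$, so that $a_m\simeq e\real{b_m}$. As $c(e)$ is invertible, $b_0^+=b_1^+$ in $\Ho$. Two maps into a Kan complex that agree in $\Ho$ are homotopic by means of any given cylinder object \cite[Section~1.2]{Hovey}. So $\varepsilon_Rb_0^+$ and $\varepsilon_Rb_1^+$ extend jointly to a map $(\Cyl K)^+\to R$. Its transpose $b:\Cyl K\to B$ satisfies $bi_m=b_m$. By Lemma~\ref{LemBlend}, $\real{b_0}\simeq\real{b_1}$, and therefore $a_0\simeq a_1$. This proves the second item.

The second item implies the third, because $c$ is natural in $X$ and every object of $\Ho$ is isomorphic to some $K^+$.

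Finally, let $L\dashv S$ and let $A$ be a set, regarded as a discrete simplicial set. By Lemma~\ref{LemS} there is a natural bijection $[LA,X]\cong(f_!X)^A$. Represent its universal element by a family of points $z:f^*A\to LA$. The bijection is then the composite
\[ [LA,X]\xrightarrow{\ z^*\ }[f^*A,X]\xrightarrow{\ \kappa\ }(f_!X)^A. \]
Taking $X=f^*A$ we find $y:LA\to f^*A$ such that $yz$ induces the identity on pieces. As $f^*$ is fully faithful, $yz$ is the identity. So $z^*$ is surjective for every $X$, and it follows that $\kappa$ is bijective.
\end{proof}

\begin{corollary}\label{CorGeneral}
Let $g:\calF\to\calE$ be a pieces-preserving morphism between pre-cohesive toposes. Assume that $\calE$ has a connector with connections, and let $S:\Hur\calE\to\Ho$ be the associated functor. Then $\calF$ is cohesive if and only if $Sg_*:\Hur\calF\to\Ho$ has a left adjoint. In this case the left adjoint sends $K^+$ to $g^*\real K$.
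\end{corollary}
\begin{proof}
The inverse image of the connector is a connector with connections. Its cosimplicial object is $g^*D^\bullet$, because $g^*$ preserves finite limits and unions. So its singular functor is $Sg_*$, and Theorem~\ref{ThmGeneral} applies.
\end{proof}

\section{Almost Kan simplicial sets}\label{SecAK}

Let $Y$ be a simplicial set and consider the canonical functions $\pi_0(Y^M)\to\Ho(M,Y)$. They are bijective for all discrete $M$ if and only if $Y$ is weakly Kan. By Yoneda, they are bijective for all $M$ if and only if $Y$ is isomorphic in $\Hur\sS$ to a Kan complex. The notion we need lies between these two.

\begin{definition}
A simplicial set $Y$ is \emph{almost Kan} if $\pi_0(Y^{K^+})\to\Ho(K^+,Y)$ is bijective for every semisimplicial set $K$.
\end{definition}

Let $\calF$ be pre-cohesive, let $g:\calF\to\sS$ preserve pieces and put $I=g^*\Delta^1$. The simplicial set $(\Delta^1)^{[n]}$ is the nerve of the poset of subsets of $[n]$. Its subobject on which some coordinate is $1$ consists of the chains of non-empty subsets, so it is the barycentric subdivision $\Sd\Delta^n$. Hence $\real{-}=g^*\Sd$ and $S=\Ex g_*$, where $\Sd\dashv\Ex$. Recall from \cite{Kan} that the last vertex map $\ell:\Sd\to1$ corresponds to a natural weak equivalence $Y\to\Ex Y$.

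To obtain a statement about $g^*$ itself we must remove the subdivision. In topology one would use barycentric coordinates, which are differences of consecutive coordinates in $I^n$. We cannot subtract in $I$, but the maps of Lemma~\ref{LemThree} provide a substitute.

\begin{lemma}\label{LemSd}
If $\calF$ is cohesive then $g^*\ell:\real K\to g^*K^+$ is invertible in $\Hur\calF$ for every semisimplicial set $K$.
\end{lemma}
\begin{proof}
Identify $g^*\Delta^n$ with the object of sequences $1=x_0\geq x_1\geq\dots\geq x_n\geq x_{n+1}=0$ in $I$. The $i$-th coface repeats $x_i$. The formulas \eqref{EqBlend} also define paths in $g^*\Delta^n$, and they commute with these cofaces. So it is enough to construct maps $s:g^*\Delta^n\to D^n$ that commute with cofaces. Indeed, they induce a map $g^*K^+\to\real K$, and \eqref{EqBlend} shows that both of its composites with $g^*\ell$ are homotopic to identities.

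For $k\geq0$ and $i\in[n]$ put
\[ d_{k,i}=\phi\beta^kx_i\wedge\chi\beta^kx_{i+1}. \]
By (b), $x_i=x_{i+1}$ implies $d_{k,i}=0$. We claim that
\begin{equation}\label{EqGap}
d_{k,i}=1\quad\text{for some }k\leq n\text{ and some }i\in[n].
\end{equation}
Say that $y\in I$ is \emph{high} at $k$ if $(\phi\beta^ky,\chi\beta^ky)=(1,0)$, and \emph{low} at $k$ if this pair is $(0,1)$. By (a), either $y$ is low at $k$, or $\beta^{k+1}y=1$ and then $y$ is high at every $l>k$. So, for all $k\in[n]$ with at most one exception, $y$ is high or low at $k$. Hence there is a $k\in[n]$ at which each of $x_1,\dots,x_n$ is high or low. At this $k$, the element $x_0$ is high and $x_{n+1}$ is low. So some high $x_i$ is followed by a low $x_{i+1}$, and \eqref{EqGap} holds.

Choose $N\geq n$ and define
\[ (sx)_i=\bigvee_{k=0}^N\Big(\beta d_{k,i}\wedge\bigwedge_{l<k}\ \bigwedge_{j\in[n]}\chi d_{l,j}\Big). \]
By \eqref{EqGap} the terms with $k>n$ vanish, so the choice of $N$ is irrelevant. By (a), for each $l\leq n$ and $j\in[n]$ we have $\beta d_{l,j}=1$ or $\chi d_{l,j}=1$. By \eqref{EqGap}, we need only consider those choices of alternatives in which the first occurs at least once. If $(k,i)$ is an occurrence with $k$ least, then $(sx)_i=1$. So $sx\in D^n$.

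Finally, repeating $x_i$ inserts a zero in position $i$ of each family $(d_{k,j})_j$. Since $\beta0=0$ and $\chi0=1$, this inserts a zero in position $i$ of $sx$ and leaves the other coordinates unchanged.
\end{proof}

\begin{lemma}\label{LemProd}
Simplicial sets of the form $K^+$ are closed under finite products.
\end{lemma}
\begin{proof}
The terminal object is of this form. A simplex $((x,\alpha),(x',\alpha'))$ of $K^+\times M^+$ is non-degenerate if and only if $\alpha$ and $\alpha'$ are jointly injective, and this property passes to faces.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{ThmMain}
Let $\calF$ be pre-cohesive and let $g:\calF\to\sS$ preserve pieces. The following are equivalent:
\begin{enumerate}
\item The topos $\calF$ is cohesive.
\item The simplicial set $g_*X$ is almost Kan for every $X$ in $\calF$.
\item The functor $g_*:\Hur\calF\to\Ho$ has a left adjoint $L$.
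\end{enumerate}
In this case $LK^+=g^*K^+$, with unit the class of $K^+\to g_*g^*K^+$, and $L$ preserves finite products. In particular, $g^*$ sends every weak equivalence $K^+\to M^+$ to an iso in $\Hur\calF$.
\end{theorem}
\begin{proof}
The functors $g_*$ and $S=\Ex g_*$ are isomorphic as functors to $\Ho$, so the first and third items are equivalent by Theorem~\ref{ThmGeneral}. The following square commutes by naturality of transposition:
\[
\begin{array}{ccc}
\pi_0\big((g_*X)^{K^+}\big)\cong[g^*K^+,X]&\longrightarrow&\Ho(K^+,g_*X)\\[4pt]
{\scriptstyle(g^*\ell)^*}\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\[4pt]
{[\real K,X]}&\xrightarrow{\ c\ }&\Ho(K^+,\Ex g_*X).
\end{array}
\]
If $\calF$ is cohesive, the left and bottom maps are bijective by Lemma~\ref{LemSd} and Theorem~\ref{ThmGeneral}. So the first item implies the second.

The second item says that $K^+\to g_*g^*K^+$ is a universal arrow from $K^+$ to $g_*:\Hur\calF\to\Ho$. This implies the third item, and shows that $L$ agrees with $g^*$ on all simplicial maps $K^+\to M^+$. The functors $g^*$, $\sS\to\Ho$ and $\calF\to\Hur\calF$ preserve finite products. By Lemma~\ref{LemProd}, so does $L$.
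\end{proof}

Continuity refers only to sets of pieces and to discrete exponents. It now follows that it implies the analogous statement for homotopy types.

\begin{corollary}\label{CorPowers}
Let $\calF$ be cohesive, let $g:\calF\to\sS$ preserve pieces and let $g_*X\to R$ be a weak equivalence to a Kan complex. Then
\[ g_*(X^{g^*K^+})\cong(g_*X)^{K^+}\longrightarrow R^{K^+} \]
is a weak equivalence for every semisimplicial set $K$.
\end{corollary}
\begin{proof}
Domain and codomain are almost Kan. So $\Ho(M^+,-)$ sends this map to
\[ \pi_0\big((g_*X)^{K^+\times M^+}\big)\to\pi_0\big(R^{K^+\times M^+}\big), \]
which is bijective by Lemma~\ref{LemProd} because $g_*X$ is almost Kan. Now apply Yoneda in $\Ho$.
\end{proof}

\section{Some cohesive toposes of polytopes}\label{SecEx}

A complete analogue of the classical situation would say that $L$ is fully faithful and that singular complexes are Kan, at least up to homotopy equivalence. One might also hope to dispense with connections. We disprove all three statements using variants of the site in \cite[Section~10]{Menni14}.

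A \emph{polytope} is the convex hull of a non-empty finite subset of some $\mathbb R^m$. A \emph{box} is a product of closed bounded intervals, possibly degenerate. An affine map is \emph{unary} if each of its coordinates depends on at most one coordinate of the domain. Consider the following categories.
\begin{enumerate}
\item $\Pol_n$, for $1\leq n\leq\infty$, consists of polytopes of dimension at most $n$ and piecewise affine (PL) maps.
\item $\Un$ consists of all polytopes and piecewise unary maps.
\item $\Bx$ consists of boxes and piecewise unary maps.
\end{enumerate}
In each case a \emph{cover} of $P$ is a finite family of objects contained in $P$ whose union is $P$, and `piecewise' means `on each member of some cover'. The preimage of a cover along a map is refined by a cover. So these are indeed categories, and the covers generate a subcanonical topology. Let $I$ be the sheaf represented by $[0,1]$.

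\begin{lemma}
The topos of sheaves on each of these sites is cohesive, and $I$ is a connected connector.
\end{lemma}
\begin{proof}
The site has a terminal object and every object has a point. Covering sieves are connected, because any two members of a finite closed cover of a polytope are linked by a chain of members with common points. For such a site the topos is pre-cohesive and $f_!X$ is the colimit of the presheaf $X$; see \cite{Johnstone11} and \cite[Lemma~7.7]{MM}. In particular, representables are connected. Any two points of an object $P$ are joined by an affine map $[0,1]\to P$, which is unary, so $I$ is a connector. Paths can be reversed, and they can be concatenated using the cover of $[0,1]$ by its two halves. Lemma~\ref{LemNav} gives Continuity.
\end{proof}

In $\Sh(\Pol_n)$ and $\Sh(\Un)$, the object $I$ is totally ordered with disjoint endpoints: given two maps $P\to[0,1]$, there is a cover of $P$ on each member of which they are comparable. As $\sS$ classifies such orders \cite[VIII.8]{MacM}, we obtain a geometric morphism $g$ to $\sS$ with $g^*\Delta^1=I$. It preserves pieces by \cite[Proposition~7.1]{MM}, since $I$ is a connected connector and each $\Delta^m$ is a retract of $(\Delta^1)^m$. The sheaf $g^*\Delta^m\subseteq I^m$ consists of the maps with values in
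\[ |\Delta^m|=\{x\in\mathbb R^m\mid1\geq x_1\geq\dots\geq x_m\geq0\}. \]

\subsection{Postnikov truncations}

If $K$ is an ordered simplicial complex then $g^*K$ is obtained by gluing the realizations of its simplices along their intersections. So, in $\Sh(\Pol_n)$, it is the sheaf of PL maps to the polyhedron $|K|$. A function between polyhedra induces a map of these sheaves as soon as it preserves PL figures of dimension at most $n$, and such a function need not be continuous. The idea of concentrating a discontinuity near a curve that eventually avoids every hyperplane is classical; it goes back to the example of Genocchi and Peano discussed in \cite{CM}. We use it to build a retraction.

\begin{lemma}\label{LemRetract}
For $1\leq n<\infty$, the inclusion $g^*\partial\Delta^{n+1}\to g^*\Delta^{n+1}$ has a retraction in $\Sh(\Pol_n)$.
\end{lemma}
\begin{proof}
Let $o$ be an interior point of $T_0=|\Delta^{n+1}|\subseteq\mathbb R^{n+1}$. For $k\geq1$ let $Q_k$ be the cube with side $t_k^{n+2}$ and centre $o+(t_k,t_k^2,\dots,t_k^{n+1})$. Here the $t_k>0$ tend to $0$ and are small enough that $Q_k\subseteq\inte T_0$. Let $T_k$ be the convex hull of $Q_k\cup Q_{k+1}$.

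Every hyperplane meets only finitely many $T_k$. Indeed, if $\lambda$ is a non-constant affine function then $\lambda(o+(t,\dots,t^{n+1}))$ is a non-zero polynomial of degree at most $n+1$. For small $t>0$ it has constant sign and absolute value at least $Ct^{n+1}$, for some $C>0$. So $\lambda$ has that same strict sign on $Q_k$, and hence on $T_k$, for all large $k$.

For $k\geq0$ choose an $(n+1)$-simplex $T'_k\subseteq\inte Q_{k+1}\subseteq\inte T_k\cap\inte T_{k+1}$. Radial projection retracts $T_k\setminus\inte T'_k$ onto $\partial T_k$. By relative simplicial approximation \cite{Zeeman} there is also a PL retraction. Extend it over $T'_k$ by coning inside the convex set $T_k$, and by the identity outside $T_k$. We obtain a PL map $\theta_k:T_0\to T_0$ that is the identity outside $\inte T_k$ and sends $T_0\setminus\inte T_{k+1}$ into $T_0\setminus\inte T_k$.

Let $q_0$ be the identity and $q_{k+1}=q_k\theta_k$. By induction, $q_k$ fixes $\partial T_0$ pointwise and sends $T_0\setminus\inte T_k$ into $\partial T_0$. Since $q_{k+1}=q_k$ outside $T_k$, the restrictions of the $q_k$ to any given hyperplane are eventually equal. So the pointwise limit $q$ exists and fixes $\partial T_0$. It takes values in $\partial T_0$, because each point lies in only finitely many $T_k$. If $\alpha:P\to T_0$ is PL and $\dim P\leq n$, then the image of $\alpha$ lies in finitely many hyperplanes. So $q\alpha=q_k\alpha$ for large $k$, which is PL. Composition with $q$ is the required retraction.
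\end{proof}

Recall that an \emph{$(n-1)$-type} is an object of $\Ho$ whose homotopy groups vanish in degrees at least $n$, at every base point.

\begin{theorem}\label{ThmPost}
Let $L\dashv g_*$ be the adjunction that Theorem~\ref{ThmMain} associates to $g:\Sh(\Pol_n)\to\sS$. If $n=\infty$ then $L$ is fully faithful. If $n<\infty$ then every $g_*X$ is an $(n-1)$-type, and the unit $Y\to g_*LY$ is the Postnikov truncation $Y\to P_{n-1}Y$. Thus $L$ inverts these truncations and is fully faithful on $(n-1)$-types.
\end{theorem}
\begin{proof}
Every object of $\Ho$ is isomorphic to an ordered simplicial complex $K$. Let $\Sing_{PL}|K|$ be the simplicial set of PL maps $|\Delta^m|\to|K|$. The unit factors as
\[ K\to\Sing_{PL}|K|\to g_*g^*K. \]
The middle term is Kan, and its inclusion in the usual singular complex is a weak equivalence by relative simplicial approximation. So the first map is a weak equivalence by \cite{Milnor57}. The second is bijective on $m$-simplices for $m\leq n$ by Yoneda, because then $g^*\Delta^m$ is represented by $|\Delta^m|$. Hence the unit induces isos on $\pi_i$ for $i<n$. This settles the case $n=\infty$.

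Let $n<\infty$. The object $g^*\Delta^{n+1}$ is contractible by means of $(x,t)\mapsto t\wedge x$. By Lemma~\ref{LemRetract}, so is $Z=g^*\partial\Delta^{n+1}$. Hence the diagonal $X\to X^Z$ is a homotopy equivalence for every $X$. If $g_*X\to R$ is a weak equivalence to a Kan complex then, by Corollary~\ref{CorPowers}, the diagonal $R\to R^{\partial\Delta^{n+1}}$ is a weak equivalence. So evaluation at a vertex is a trivial fibration $R^{\partial\Delta^{n+1}}\to R$. Its fibres are the $n$-fold loop spaces of $R$, which are therefore contractible.
\end{proof}

The site $\Pol_1$ is equivalent to Menni's site of intervals and piecewise linear maps. The morphism $g$ is then the one in \cite[Proposition~10.6]{Menni14}, which is shown to be surjective in \cite[Proposition~7.4]{MM}. So its inverse image reflects isos. At the level of homotopy the situation is very different.

\begin{corollary}
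In Menni's piecewise linear topos, $g^*K^+$ is contractible for every connected semisimplicial set $K$, and every singular complex is weakly equivalent to a discrete simplicial set. In particular, the circle $g^*\partial\Delta^2$ is contractible.
\end{corollary}

\subsection{Singular complexes that are not Kan up to homotopy}

Consider now $g:\Sh(\Un)\to\sS$. Let $E$ be the nerve of the groupoid with objects $0,1$ and exactly one map between any two objects. It contains $\Delta^1$ as the edge from $0$ to $1$.

\begin{lemma}\label{LemUnary}
Every map $g^*E\to I$ in $\Sh(\Un)$ is constant on $g^*\Delta^1$.
\end{lemma}
\begin{proof}
Let $h:[0,1]\to[0,1]$ be the restriction to that edge, and let $H:|\Delta^3|\to[0,1]$ be the restriction along the $3$-simplex $(0,1,0,1)$ of $E$. Its faces $(0,0,1)$ and $(0,1,1)$ are degeneracies of the edge, so
\begin{equation}\label{EqMal}
H(x,x,z)=h(z),\qquad H(x,z,z)=h(x).
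\end{equation}
Suppose that $h$ is not constant. Then $h(s)=as+b$ with $a\neq0$ on some open interval $J\subseteq(0,1)$. Take a cover of $|\Delta^3|$ on whose members $H$ is unary. Each member meets the diagonal in a segment, a point or not at all. Choose $t\in J$ such that $(t,t,t)$ is none of these points and is not an end of any of these segments.

On a member containing $(t,t,t)$, comparison along the diagonal shows that $H(x)=ax_i+b$ for some $i$. So, in a small ball around $(t,t,t)$, the value $H(x)$ is always one of the three numbers $ax_i+b$. These are distinct on the convex part of the ball where $x_1>x_2>x_3$. As $H$ is continuous, a single $i$ serves on that part and on its closure. But the first equation in \eqref{EqMal} forces $i=3$ and the second forces $i=1$.
\end{proof}

\begin{proposition}
Let $X=g^*\partial\Delta^2$ in the cohesive topos $\Sh(\Un)$. Then $g_*X$ is not isomorphic in $\Hur\sS$ to a Kan complex. Moreover, $g^*$ does not send every anodyne extension to a homotopy equivalence.
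\end{proposition}
\begin{proof}
Glue a copy of $E$ to each edge of $\partial\Delta^2$. This gives an anodyne extension $\partial\Delta^2\to M$. If either assertion were false, the identity of $X$ would be homotopic to the restriction of a map $g^*M\to X$. Since $X\subseteq I^2$, that restriction is constant by Lemma~\ref{LemUnary}. Now $X\times I$ is the union of three representable squares, so a homotopy $X\times I\to X$ is continuous on points. We would conclude that the topological circle is contractible.
\end{proof}

\subsection{A connector without connections}

Let $\Set^\calA$ be the classifier of strictly bipointed objects \cite[Example~2.1]{MM}, that is, the topos of cartesian cubical sets. Its representables are the finite powers of the generic bipointed object, which is a connector. The homotopy type of a cubical set is given by the triangulation $\Tri:\Set^\calA\to\sS$, the inverse image functor that sends the generic object to $\Delta^1$. It preserves products, so it induces $\Tri:\Hur(\Set^\calA)\to\Ho$.

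Let $g:\Sh(\Bx)\to\Set^\calA$ classify the bipointed object $I$. Since $I$ is a connected connector, $g$ preserves pieces by \cite[Corollary~7.2]{MM}.

\begin{proposition}
Although $\Sh(\Bx)$ is cohesive, the functor $\Tri g_*:\Hur(\Sh(\Bx))\to\Ho$ has no left adjoint.
\end{proposition}
\begin{proof}
Let $C\subseteq I^2$ be the sheaf of maps with values in the boundary of the unit square. We first show that any map $I^2\to C$ depends on at most one variable. Choose a grid on whose rectangles the map is unary. Each rectangle is sent into one side of the square, so on it the map depends on at most one variable. Dependence on the first variable propagates through common edges to a whole column of the grid, and dependence on the second propagates to a whole row. Since every row meets every column, both cannot occur.

Let $\Sigma$ be the oriented cycle with four edges. The sides of the square, traversed counterclockwise, define $\omega:\Sigma\to\Tri g_*C$. Evaluation of cubes gives a continuous map $|\Tri g_*C|\to\partial[0,1]^2$ whose composite with $|\omega|$ is a homeomorphism. So $\omega$ does not factor in $\Ho$ through a discrete simplicial set. The half-turn $\rho(x,y)=(1-x,1-y)$ is an endomap of $C$ without fixed points. It changes $\omega$ by a rotation of $\Sigma$, so it fixes the class of $\omega$ in $\Ho$.

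Suppose that there is a left adjoint, and let $h:Z\to C$ represent the transpose of $\omega$. Then $h\simeq\rho h$, so Lemma~\ref{LemNav} gives a homotopy $H:Z\times I\to C$ from $h$ to $\rho h$. For any path $\alpha$ in $Z$, the map $(s,t)\mapsto H(\alpha s,t)$ depends on $t$, because $\rho$ has no fixed points. So it does not depend on $s$, and $h\alpha$ is constant. Thus $h$ identifies points in the same piece. Maps into $C$ are determined by their effect on points, so $h$ factors through the discrete object $f^*f_!Z$. But $g_*$ and $\Tri$ preserve discrete objects, so $\omega$ factors in $\Ho$ through a discrete simplicial set. This is a contradiction.
\end{proof}

Theorem~\ref{ThmMain} attaches a finite-product preserving monad $g_*L$ on $\Ho$ to every pieces-preserving morphism from a cohesive topos to $\sS$. By Theorem~\ref{ThmPost}, the identity and all the Postnikov truncations arise in this way. We do not know whether any other monad does.

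\end{document}
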